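\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qal}{\mathbb{Q}^{\mathrm{al}}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Milne's Criterion]{A Direct Proof of Milne's Criterion for the Tate Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

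Milne (2001, Theorem 1.1) gave a condition under which the algebraic cycles on
the powers of an abelian variety of CM-type force the Tate conjecture for the
powers of its reduction. He used it to prove the conjecture for some abelian
varieties whose Tate classes are not generated by divisors. In this article we
derive the criterion directly from Tate's theorem on divisors and Poincar\'e
duality. Each Tate class is exhibited as a sum of images of specialized cycles
under correspondences that are polynomials in divisor classes.

Milne's proof compares motivic Galois groups. To know that these groups detect
algebraic classes, he uses the theorems of Jannsen and Deligne that make numerical
motives a Tannakian category, and the equality of numerical and homological
equivalence. In characteristic zero that equality is Lieberman's theorem. In
characteristic $p$ he proves a version of the theorem of Clozel (1999) that is
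uniform in the powers of the variety. This covers only some primes $\ell$, and a
further theorem (Tate 1994, 2.9) is needed to reach the others. The later
treatments (Milne 2022; 2026, \S3) are also Tannakian, although Clozel's theorem
can be bypassed (ibid., footnote 15). The Hodge conjecture for abelian varieties of
CM-type has recently been proved (OpenAI 2026). Together with Milne 1999b, it gives
the Tate conjecture for every abelian variety over a finite field, but this route
adds a deep theorem to the same Tannakian argument. The proof below uses none of
the results mentioned in this paragraph, and it is the same for all $\ell\neq p$.

The individual devices are not new. Lemma 2.1 is the commutative case of Milne
1999a, Theorem 4.4, and we prove it by the familiar pairing of eigenvectors (compare
Lenstra and Zarhin 1993, Spiess 1999). That divisor classes supply the
correspondences commuting with the Lefschetz group is in Milne 1999a, \S5. Schoen
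(1998) transfers algebraicity by pushing forward from a product, and Li (2026) uses
contractions with polarizations. Clozel reverses weights by complex conjugation,
which is the source of his restriction on $\ell$. What we add is the observation
that these devices suffice: Lemma 2.2, which Milne deduces from Tannakian duality
in characteristic zero and for special $\ell$ (2001, A.5, A.7), follows for every
$\ell$ from the projection formula, and conjugation is needed only before
reduction, where it is always available.

Section 1 contains the statements, numbered as in Milne's paper, and Section 2 the
proofs. We include Milne's applications, where a short averaging argument takes the
place of his computation with the Serre group and the Weil-number torus. Appendix A
fixes conventions and lists the classical facts that we assume.

\section{Statements}

Let $\Qal\subset\C$ be the field of algebraic numbers, $w_0$ a prime of $\Qal$
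above $p$, and $\F$ its residue field. Throughout, $X$ is either an abelian variety
over $\Qal$ with many endomorphisms (that is, of CM-type), or an abelian variety
over $\F$. In the first case we use Betti cohomology with coefficients in
$\Omega=\Qal$. In the second we use \'etale cohomology with coefficients in an
algebraic closure $\Omega\supset\Qal$ of $\Q_\ell$, for an arbitrary $\ell\neq p$.
Put
\[
\cH(X)=\bigoplus_r H^{2r}(X,\Omega(r)).
\]
An element of $\cH(X)$ is \emph{algebraic} if it is a linear combination of cycle
classes, and \emph{Lefschetz} if it is a polynomial in divisor classes. Over $\F$,
a \emph{Tate class} is an element of some $H^{2r}(X,\Q_\ell(r))$ fixed by a power
of Frobenius, and the \emph{Tate conjecture} for $X$ asserts that, for every
$\ell\neq p$, all Tate classes are algebraic.

Let $C(X)$ be the centre of $\End^0(X)$, with its Rosati involution $\dagger$. The
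\emph{Lefschetz group} $L(X)$ is the group of multiplicative type over $\Q$ with
\[
L(X)(R)=\{a\in (C(X)\otimes R)^\times\mid aa^\dagger\in R^\times\}.
\]
Write $\nu$ for its character $a\mapsto aa^\dagger$. The group acts on $H^1(X^s)$
through $C(X)$, hence on $H^*(X^s)=\bigwedge H^1(X^s)$, and it acts on $\Omega(1)$
by $a\mapsto\nu(a)^{-1}$. So there is a decomposition into weight spaces
\[
\cH(X^s)=\bigoplus_{\chi\in X^*(L(X))}\cH(X^s)_\chi .
\]
A character $\chi$ is \emph{algebraic} if some power of $X$ carries a nonzero
algebraic class of weight $\chi$. Over $\F$, the Frobenius endomorphism $\pi$ of a
model of $X$ over a large finite field $\F_q$ lies in $L(X)(\Q)$, and $P(X)$
denotes the smallest algebraic subgroup of $L(X)$ containing a positive power of
$\pi$.

Let $A$ be an abelian variety over $\Qal$ with many endomorphisms, and $A_0$ its
reduction at $w_0$. Then $L(A_0)\subset L(A)$ (see A.4). Here is the criterion.

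\begin{theorem}
Suppose that $P(A_0)=\bigcap_\chi\Ker(\chi|L(A_0))$, where $\chi$ runs through the
algebraic characters of $L(A)$. Then every power of $A_0$ satisfies the Tate
conjecture.
\end{theorem}

The \emph{Hodge classes} on $A$ are the elements of type $(0,0)$ in the spaces
$H^{2r}(A,\Q(r))$, and the \emph{Hodge conjecture} asserts that they are algebraic.
Let $MT(A)$ be the subgroup of $L(A)$ fixing all Hodge classes on all powers of
$A$.

\begin{corollary}
Suppose that every power of $A$ satisfies the Hodge conjecture and that
$P(A_0)=L(A_0)\cap MT(A)$. Then every power of $A_0$ satisfies the Tate conjecture.
\end{corollary}

We turn to the applications. A Hodge or Tate class is \emph{exotic} if it is not
Lefschetz. Let $Q$ be an imaginary quadratic field and $E\supset Q$ a CM-field with
$[E:Q]=n>2$. Fix $\rho\colon Q\to\Qal$, let $I=\{\sigma_0,\dots,\sigma_{n-1}\}$ be
the set of its extensions to $E$, and write $\iota$ for complex conjugation. Take
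$A$ and $B$ over $\Qal$ with CM-types
$(E,\{\sigma_0,\iota\sigma_1,\dots,\iota\sigma_{n-1}\})$ and $(Q,\{\rho\})$. The
diagonal action of $Q$ defines a subspace
\[
W=\Bigl(\bigwedge\nolimits_Q^{2n-2}H^1(A\times B^{n-2},\Q)\Bigr)(n-1)
\]
of $H^{2n-2}(A\times B^{n-2},\Q(n-1))$. Let $W_\ell$ be the specialization of
$W\otimes\Q_\ell$ to $A_0\times B_0^{n-2}$.

\begin{lemma}
The algebra of Hodge classes on $A\times B^{n-2}$ is the direct sum of $W$ and the
space of rational Lefschetz classes.
\end{lemma}

\begin{theorem}
Suppose that $A\times B^{n-2}$ carries an algebraic exotic Hodge class. Then
$A^s\times B^t$ satisfies the Hodge conjecture for all $s,t\geq0$.
\end{theorem}

Write $K$ for the Galois closure of $\sigma_0E$. In $\Gal(K/\Q)$, let $H$ be the
subgroup fixing $\sigma_0E$ and $D$ the decomposition group of $w_0$.

\begin{theorem}
Suppose that $p$ splits in $Q$ and that $HD=DH$.
\begin{enumerate}
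\item[(a)] For each $\ell\neq p$, the algebra of Tate classes on
$A_0\times B_0^{n-2}$ is the direct sum of $W_\ell$ and the space of
$\Q_\ell$-rational Lefschetz classes.
\item[(b)] Under the hypothesis of Theorem 1.4, $A_0^s\times B_0^t$ satisfies the
Tate conjecture for all $s,t\geq0$.
\end{enumerate}
When $n=3$, the condition $HD=DH$ may be omitted.
\end{theorem}

\begin{remark}
Milne expresses 1.3 and 1.5(a) by saying that the exotic classes are the nonzero
elements of $W$ and $W_\ell$. This has to be read modulo Lefschetz classes, as
above, since adding a Lefschetz class to an exotic class leaves it exotic.
\end{remark}

\subsection*{Examples}

Consider a complex abelian fourfold $Z$ with an action of $Q$ in which both
embeddings of $Q$ occur twice on the tangent space, and with a polarization whose
Rosati involution is conjugation on $Q$. Its Riemann form is the trace of a
skew-Hermitian form over $Q$, whose discriminant in $\Q^\times/\Nm(Q^\times)$ is
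called the \emph{determinant}. Like Milne, we obtain examples from the following
theorem (Schoen 1988; see van Geemen 1994, 4.15, 7.1), which is used nowhere else.

\begin{quote}
For $Q=\Q[\sqrt{-1}]$ or $\Q[\sqrt{-3}]$ and determinant $1$, the space
$(\bigwedge_Q^4H^1(Z,\Q))(2)$ consists of algebraic classes.
\end{quote}

\begin{theorem}
Let $n=3$, let $Q$ be $\Q[\sqrt{-1}]$ or $\Q[\sqrt{-3}]$, and suppose that $p$
splits in $Q$ and that $A\times B$ has a polarization of determinant $1$. Then, for
all $s,t\geq0$, the Hodge conjecture is true for $A^s\times B^t$ and the Tate
conjecture is true for $A_0^s\times B_0^t$.
\end{theorem}

\begin{proof}
By Schoen's theorem the nonzero elements of $W$ are algebraic, and by 1.3 they are
exotic. Apply 1.4 and 1.5(b).
\end{proof}

\section{Proofs}

Let $\Sigma=\Hom(C(X),\Qal)$. Over $\Qal$, the group $L(X)$ is the subgroup of
$\Gm^\Sigma$ on which the characters $\alpha+\iota\alpha$, $\alpha\in\Sigma$, all
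agree, and $\nu$ is their common restriction. Choose a basis of $H^1(X^s)$
consisting of eigenvectors for $C(X)$. The monomials $e_1\cdots e_{2r}$ in this
basis, twisted by $\Omega(r)$, form a basis of $\cH(X^s)$. If $C(X)$ acts on $e_i$
through $\alpha_i$, the monomial has weight
\begin{equation}\label{weight}
\xi=\alpha_1+\dots+\alpha_{2r}-r\nu .
\end{equation}
In particular, $\iota\xi=-\xi$ for every weight $\xi$ of $\cH(X^s)$.

By the definition of the Rosati involution, $L(X)$ fixes the class of every ample
divisor on $X^s$. Hence Lefschetz classes have weight $0$. So, in particular, does
the cohomology of top degree, and the Poincar\'e pairing is therefore
$L(X)$-invariant.

\begin{lemma}
Every class of weight $0$ in $\cH(X^s)$ is Lefschetz.
\end{lemma}

\begin{proof}
It is enough to treat a monomial. If \eqref{weight} vanishes, then in $\Z^\Sigma$
the sum $\alpha_1+\dots+\alpha_{2r}$ is an integral combination of elements
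$\alpha+\iota\alpha$. Thus each $\alpha$ occurs as often as $\iota\alpha$, and
occurs an even number of times if $\alpha=\iota\alpha$. On pairing off the factors,
we find that the monomial is, up to sign, a product of classes of weight $0$ in
$H^2(X^s,\Omega(1))$. These are combinations of divisor classes, by Tate's theorem
over $\F$ and by Lefschetz's theorem over $\Qal$ (see A.3).
\end{proof}

\begin{lemma}
If an algebraic class $x$ on $X^s$ has a nonzero component of weight $\chi$, then
every class $y$ of weight $\chi$ on every power $X^t$ is algebraic.
\end{lemma}

\begin{proof}
We may suppose that $x$ lies in a single degree. Since the Poincar\'e pairing is
perfect and invariant, there is a class $x'$ on $X^s$, of complementary degree and
of weight $-\chi$, with $\int x\cdot x'=1$. We do not need $x'$ to be algebraic.
The class $z=\pr_1^*x'\cdot\pr_2^*y$ on $X^s\times X^t$ has weight $0$, so it is
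algebraic by Lemma 2.1. By the projection formula,
\[
y=\pr_{2*}(\pr_1^*x\cdot z),
\]
and the right-hand side is algebraic.
\end{proof}

\subsubsection*{Proof of 1.1}

The algebraic characters of $L(A)$ form a group. Indeed, the class $1$ has weight
$0$. If $x$ and $y$ are nonzero algebraic classes of weights $\chi$ and $\psi$,
then their external product is a nonzero algebraic class of weight $\chi+\psi$, and
conjugating the coefficients of $x$ gives one of weight $\iota\chi=-\chi$.
Consequently, the hypothesis implies that every character of $L(A_0)$ trivial on
$P(A_0)$ is the restriction of an algebraic character of $L(A)$ (see A.1).

Fix $\ell\neq p$. A Tate class on $A_0^t$ is a sum of classes whose weights $\xi$
are trivial on a power of $\pi$, and hence on $P(A_0)$. Write such a $\xi$ as
$\chi|L(A_0)$ with $\chi$ algebraic. A nonzero algebraic class of weight $\chi$ on a
power of $A$ specializes to a nonzero algebraic class of weight $\xi$ on a power of
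$A_0$. By Lemma 2.2, all classes of weight $\xi$ on $A_0^t$ are algebraic. \qed

\subsubsection*{Proof of 1.2}

The group $MT(A)$ is the common kernel of those $\chi$ for which some Hodge class on
a power of $A$ has a nonzero component of weight $\chi$. Every algebraic character
is among these, because cycle classes are Hodge classes. Conversely, if the Hodge
classes are algebraic, so are all these $\chi$, by Lemma 2.2. The intersection in
1.1 is then $L(A_0)\cap MT(A)$. \qed

\subsubsection*{Proofs of 1.3, 1.4, and 1.5}

We treat the two characteristics together. Let $X$ be $A\times B$ or
$A_0\times B_0$, and in the second case assume the hypotheses of 1.5. Since
$C(X)\subset E\times Q$ (see A.4), the embeddings of $E$ and of $Q$ define
characters of $L(X)$, which we denote by the same letters. Each $A^s\times B^t$, or
its reduction, is a direct factor of a power of $X$. By pulling back along the
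projection and the inclusion, we may apply Lemmas 2.1 and 2.2 to such factors.

Define a homomorphism $h\colon X^*(L(X))\to\Q$ by
\[
h(\xi)=\langle\xi,\mu\rangle\ \text{ over }\Qal,\qquad
h(\xi)=\frac{\ord_{w_0}\xi(\pi)}{\ord_{w_0}q}\ \text{ over }\F,
\]
where $\mu$ is the Hodge cocharacter (see A.3). Call a weight $\xi$ of $\cH(X^s)$
\emph{special} if $h(\tau\xi)=0$ for all $\tau\in\Gal(\Qal/\Q)$. The sum of the
special weight spaces is the $\Omega$-span of the Hodge classes, respectively of
the Tate classes. Over $\Qal$, this is because it is the largest Galois-stable
subspace of type $(0,0)$. Over $\F$, the number $\xi(\pi)$ has absolute value $1$
at all places not above $p$, by \eqref{weight} and $\pi\pi^\dagger=q$. So, by
Kronecker's theorem, it is a root of unity exactly when $\xi$ is special.

\begin{lemma}
The special weights are the integral multiples of
\[
\chi=\sigma_0+\dots+\sigma_{n-1}+(n-2)\rho-(n-1)\nu .
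\]
\end{lemma}

\begin{proof}
The group $G=\Gal(\Qal/\rho Q)$ acts transitively on $I$, and
$\Gal(\Qal/\Q)=G\sqcup\iota G$. Put $S=\{\sigma_0\}$ over $\Qal$ and $S=D\sigma_0$
over $\F$. In the second case $D$ fixes $\rho$ and preserves $I$, because $p$
splits in $Q$. From the CM-types, respectively from the Shimura--Taniyama formula
(A.4), we get
\begin{equation}\label{slopes}
h(\nu)=h(\rho)=1,\qquad
h(\sigma)=\begin{cases}1/|S|&\sigma\in S,\\ 0&\sigma\in I\smallsetminus S.\end{cases}
\end{equation}
Thus $h(\chi)=0$. As the conjugates of $\chi$ are $\pm\chi$, its multiples are
special.

Conversely, let $\xi$ be special. Using $\iota\alpha=\nu-\alpha$ in \eqref{weight},
write it with integer coefficients as
\[
\xi=\sum_{\sigma\in I}a_\sigma\sigma+b\rho-c\nu,\qquad \sum_{\sigma\in I} a_\sigma+b=2c .
\]
For $\tau\in G$, the equation $h(\tau^{-1}\xi)=0$ says that \emph{the mean of the
$a_\sigma$ over $\tau S$ is the integer $k=c-b$.} We claim that every $a_\sigma$
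can be replaced by $k$ without changing $\xi$ or $\sum a_\sigma$. Granting this, we
have $nk+b=2c=2k+2b$. Hence $b=(n-2)k$, $c=(n-1)k$, and $\xi=k\chi$.

Over $\Qal$ the claim is clear, since $|S|=1$. Over $\F$, if $HD=DH$, then $DH$ is
a group containing the stabilizer $H$ of $\sigma_0$, and so the sets
$\tau S=\tau DH\sigma_0$, $\tau\in G$, partition $I$. It suffices to show that two
elements $\sigma,\sigma'$ of the same part define the same character. By
\eqref{slopes}, $h(\tau\sigma)=h(\tau\sigma')$ for $\tau\in G$, and hence also for
$\tau\in\iota G$. By Kronecker's theorem again, $\sigma$ and $\sigma'$ agree on a
power $\pi^N$, and therefore on $\Q[\pi^N]=C(X)$.

Finally, let $n=3$, with no condition on $HD$. If $|S|$ is $1$ or $3$, the
translates of $S$ still partition $I$, and the same argument applies. If $|S|=2$,
they are the three pairs in $I$, and the three means force all $a_\sigma$ to equal
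$k$.
\end{proof}

We now prove 1.3 and 1.5(a). Let $Y$ be $A\times B^{n-2}$ or its reduction. Write
$H^1(Y)=V^+\oplus V^-$, where $Q$ acts on $V^+$ through $\rho$ and on $V^-$ through
$\iota\rho$. Both summands have dimension $2n-2$. The $\Omega$-span of $W$,
respectively of $W_\ell$, is the sum of the two lines
$(\bigwedge^{2n-2}V^\pm)(n-1)$, which have weights $\pm\chi$.

For $\sigma\in I$, the means of $h$ over the $G$-conjugates of $\sigma$, $\rho$,
$\iota\sigma$, $\iota\rho$ are $1/n$, $1$, $1-1/n$, $0$. These are distinct because
$n>2$, so no element of $\Sigma$ occurs in both $V^+$ and $V^-$. Hence $L(X)$ has a
cocharacter $\lambda$, with $\langle\nu,\lambda\rangle=0$, such that $\lambda(u)$
acts on $V^\pm$ as $u^{\pm1}$. It acts on $\bigwedge^iV^+\otimes\bigwedge^jV^-$ as
$u^{i-j}$, whereas $\langle k\chi,\lambda\rangle=k(2n-2)$. Therefore $\chi\neq0$,
and the nonzero multiples of $\chi$ occur in $\cH(Y)$ only on the two lines above.
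The assertions now follow from Lemmas 2.1 and 2.3.

It remains to prove 1.4 and 1.5(b). By 1.3, an algebraic exotic Hodge class on
$A\times B^{n-2}$ has a nonzero component of weight $\chi$ or $-\chi$, and this
component is algebraic by Lemma 2.2. The algebraic characters of $L(A\times B)$
form a group, so they include every $k\chi$. By specialization, every $k\chi$ is
also algebraic as a character of $L(A_0\times B_0)$. Lemmas 2.3 and 2.2 now show
that all the Hodge classes and Tate classes in question are algebraic. \qed

\appendix
\section{Conventions and Classical Facts}

\subsection*{A.1. Characters}

Characters are defined over $\Qal$ and written additively, and
$\langle\ ,\ \rangle$ is their pairing with cocharacters. If $T$ is of
multiplicative type and $\Lambda$ is a subgroup of $X^*(T)$, then
$\bigcap_{\chi\in\Lambda}\Ker\chi$ has character group $X^*(T)/\Lambda$. Thus the
characters trivial on this intersection are the elements of $\Lambda$.

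\subsection*{A.2. Cohomology}

We use the K\"unneth formula, Poincar\'e duality, and the stability of algebraic
classes under cup product, pull-back, and push-forward. By linear algebra, an
algebraic class with coefficients in $\Q$ or $\Q_\ell$ is a combination of cycle
classes with coefficients in that field. Extending the ground field from $\Qal$ to
$\C$ does not enlarge the space of algebraic classes.

\subsection*{A.3. Endomorphisms and divisors}

An abelian variety $X$ has \emph{many endomorphisms} if
$\End^0(X)=\End(X)\otimes\Q$ contains an \'etale subalgebra $F$ of degree
$2\dim X$. Then $H^1(X)$ is free of rank one over $F\otimes\Omega$, so that
$F\otimes\Omega$ is its own centralizer in $\End(H^1(X))$, and $F$ is its own
centralizer in $\End^0(X)$. All Rosati involutions agree on $C(X)$, where
$\alpha(a^\dagger)=\iota\alpha(a)$ for every $\alpha\colon C(X)\to\Qal$ (Mumford
1970, \S\S19--21).

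Over $\F$, we take $q$ so large that all endomorphisms of $X$ are defined over
$\F_q$. Then $\pi\pi^\dagger=q$, and the geometric Frobenius acts on $\cH(X^s)$ as
the element $\pi$ of $L(X)(\Q)$. Tate (1966, Theorems 2 and 4) proved that
$C(X)=\Q[\pi^N]$ for all $N\geq1$, and that the Frobenius-invariant part of
$H^2(X^s,\Q_\ell(1))$ is spanned by divisor classes.

Over $\Qal$, the \emph{Hodge cocharacter} $\mu$ lets $u$ act as $u$ on $H^{1,0}(X)$
and trivially on $H^{0,1}(X)$. It commutes with $\End^0(X)$, so it takes values in
$F\otimes\C$, and then in $C(X)\otimes\C$. Conjugation interchanges $H^{1,0}$ and
$H^{0,1}$, so $\mu(u)\mu(u)^\dagger=u$. Thus $\mu$ is a cocharacter of $L(X)$, and
the $L(X)$-invariant part of $H^2(X^s,\Q(1))$ has type $(0,0)$. By Lefschetz's
theorem on $(1,1)$-classes, it is spanned by divisor classes.

\subsection*{A.4. Reduction}

An abelian variety $A$ over $\Qal$ with many endomorphisms has good reduction
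(Serre and Tate 1968, Theorem 6). Reduction embeds $\End^0(A)$ in $\End^0(A_0)$.
With $F\subset\End^0(A)$ as in A.3, both centres lie in $F$. Hence
$C(A_0)\subset C(A)\subset F$ and $L(A_0)\subset L(A)$. The specialization
isomorphisms
\[
H^i(A^s,\Q(r))\otimes\Q_\ell\longrightarrow H^i(A_0^s,\Q_\ell(r))
\]
respect cup products and endomorphisms, and so are $L(A_0)$-equivariant. They carry
cycle classes to cycle classes (see Fulton 1984, \S20.3).

If $A$ has CM-type $(E,\Phi)$, with $E$ a field and $\Phi$ the set of embeddings
occurring in $H^{1,0}$, and if $D$ is the decomposition group of $w_0$, then the
Shimura--Taniyama formula (Tate 1968/69, Lemme 5) reads
\[
\frac{\ord_{w_0}\sigma(\pi)}{\ord_{w_0}q}=\frac{|\Phi\cap D\sigma|}{|D\sigma|},
\qquad\sigma\in\Hom(E,\Qal).
\]
It is needed only for Theorem 1.5.

\bigskip\centerline{\textbf{Bibliography.}}\medskip

Clozel, L., Equivalence num\'erique et \'equivalence cohomologique pour les
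vari\'et\'es ab\'eliennes sur les corps finis, Ann. of Math. (2) 150, 151--163,
\textbf{1999}.

Fulton, W., Intersection Theory, Springer, \textbf{1984}.

van Geemen, B., An introduction to the Hodge conjecture for abelian varieties,
Lecture Notes in Math. 1594, Springer, 233--252, \textbf{1994}.

Lenstra, H.W., and Zarhin, Yu.G., The Tate conjecture for almost ordinary abelian
varieties over finite fields, Advances in Number Theory, Oxford Univ. Press,
179--194, \textbf{1993}.

Li, N., The Tate conjecture for powers of abelian fourfolds and the Hodge
conjecture for powers of CM fourfolds, arXiv:2609.27916, \textbf{2026}.

Milne, J.S., Lefschetz classes on abelian varieties, Duke Math. J. 96, 639--675,
\textbf{1999a}.

Milne, J.S., Lefschetz motives and the Tate conjecture, Compositio Math. 117,
45--76, \textbf{1999b}.

Milne, J.S., The Tate conjecture for certain abelian varieties over finite fields,
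Acta Arith. 100, 135--166, \textbf{2001}. Our references are to the 1999 version,
arXiv:math/9911218.

Milne, J.S., The Tate and standard conjectures for certain abelian varieties,
arXiv:2112.12815, \textbf{2022}.

Milne, J.S., On the Hodge, Tate, and standard conjectures for abelian varieties,
arXiv:2612.32557, \textbf{2026}.

Mumford, D., Abelian Varieties, Oxford Univ. Press, \textbf{1970}.

OpenAI, The rational Hodge conjecture for CM abelian varieties, preprint,
github.com/openai/math, \textbf{2026}.

Schoen, C., Hodge classes on self-products of a variety with an automorphism,
Compositio Math. 65, 3--32, \textbf{1988}; Addendum, ibid. 114, 329--336,
\textbf{1998}.

Serre, J.-P., and Tate, J., Good reduction of abelian varieties, Ann. of Math. (2)
88, 492--517, \textbf{1968}.

Spiess, M., Proof of the Tate conjecture for products of elliptic curves over
finite fields, Math. Ann. 314, 285--290, \textbf{1999}.

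Tate, J., Endomorphisms of abelian varieties over finite fields, Invent. Math. 2,
134--144, \textbf{1966}.

Tate, J., Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini
(d'apr\`es T. Honda), S\'eminaire Bourbaki, no. 352, \textbf{1968/69}.

Tate, J., Conjectures on algebraic cycles in $l$-adic cohomology, Proc. Sympos.
Pure Math. 55, Part 1, 71--83, \textbf{1994}.

\end{document}
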